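# Marchenko–Pastur laws and minimax covariance estimation for large BEKK and DCC models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting spectrum of the sample covariance matrix in the scalar BEKK model and in Engle's DCC model when dimension and sample size are proportional. The BEKK case was left open by Ding and Zheng. For fixed nontrivial dynamics the limit always has unbounded support. For DCC it is not a function of the population spectrum, because it depends on the odd Hadamard powers of the target matrix. For slowly varying dynamics both models obey one explicit cubic deformation of the Marchenko–Pastur equation. We also find the exact asymptotic minimax risk for estimating the target matrix in both models, and an estimator that attains it.

## 1. Introduction

Fix $a>0$ and $b\ge0$ with $\omega=1-a-b>0$. Let $C$ be a positive semidefinite $p\times p$ matrix. We observe $x_1,\dots,x_n\in\mathbb R^p$, where
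$$
x_t\mid(\text{past},v_t)\sim N\big(0,\;v_t^2D_t^{-1/2}Q_tD_t^{-1/2}\big),\qquad Q_{t+1}=\omega C+a\,x_tx_t^\top+b\,Q_t,\qquad Q_1=C. \tag{1}
$$
The scalars $v_t>0$ are i.i.d., independent of the past, and satisfy $Ev_t^2=1$. This covers Gaussian and multivariate Student innovations. The two models are:

- **BEKK** [11]: $D_t=I$.
- **DCC** [10]: $D_t=\operatorname{diag}Q_t$. Here $x_t$ is the vector of devolatilized returns, which we treat as observed.

Call $C$ *admissible* if $\|C\|\le K$, $\operatorname{tr}C=p$, and, for DCC, $C_{ii}=1$ for all $i$. Throughout, $K$ is fixed, $C$ is admissible, and $p/n\to y\in(0,\infty)$. Put $X=(x_1,\dots,x_n)$ and $S=XX^\top/n$. We write $F^A$ for the empirical spectral distribution of $A$.

### Previous results

Engle, Ledoit and Wolf [12] estimate $C$ by nonlinear shrinkage of $S$. That method [16, 17] inverts the Marchenko–Pastur (MP) equation for i.i.d. data. Ding and Zheng [8] asked whether it remains valid under (1). For Gaussian BEKK they proved the following.

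- The MP law holds if $\frac a\omega\min(\sqrt{p\omega},1)\to0$.
- If this quantity stays away from zero, $E\operatorname{tr}S^2/p$ exceeds its i.i.d. value.
- An adjusted sample covariance matrix obeys the MP law, and its shrinkage approaches the oracle having the same eigenvectors.

They name the MP-type equation for $S$ itself as a challenge and leave it open. They prove no lower bound over all estimators.

For DCC, I know of no spectral limit theorem or optimality theorem with $p\asymp n$. Even for fixed $p$, $S$ is in general inconsistent for $C$ [2]. The ergodicity criterion of [13] imposes a contraction condition that deteriorates with $p$.

### What is new

For both models we obtain the limit law (Theorem 1), its differences from the MP law (Theorem 2), a closed form for slow dynamics (Theorem 3), and the sharp minimax risk (Theorem 4).

The starting point is the random-coefficient representation of conditionally Gaussian processes, known in fixed dimension [14, 20]. We observe that it makes all $p$ coordinates outputs of a single scalar filter, even for DCC. We then prove that this filter forgets its past whenever $a+b<1$.

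Several other tools are borrowed. The resolvent argument is a block version of [3], with a contraction metric in the spirit of [18]. Hadamard powers arise similarly for random features [5], and related systems arise for sums of separable models [7]. The estimator uses projection on past returns [8], pairwise fitting [19] and sample splitting [1, 15]. The Bayesian view of shrinkage is discussed in [4].

## 2. Results

### The scalar filter

Put $w_j=ab^{j-1}$ and $c_t=1-\sum_{j<t}w_j$, so that $c_t\downarrow c=\omega/(1-b)>0$. Iterating (1) gives
$$Q_t=c_tC+\sum_{j<t}w_jx_{t-j}x_{t-j}^\top .$$
Take i.i.d. $e_t\sim N(0,C)$ and i.i.d. scalars $\xi_{tj}\sim N(0,1)$, independent of each other and of $(v_t)$. Comparing conditional covariances shows that (1) is realized by
$$
x_t=v_tD_t^{-1/2}\Big(\sqrt{c_t}\,e_t+\sum_{j<t}\sqrt{w_j}\,\xi_{tj}\,x_{t-j}\Big). \tag{2}
$$
We always use this realization, and call $\mathcal E=(v_t,\xi_{tj})$ the *environment*. Each row of $X$ is obtained from the corresponding row of $X^0=(e_1,\dots,e_n)$ by the filter $z\mapsto u$ defined by
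$$
u_t=\frac{v_t}{\sqrt{d_t}}\Big(\sqrt{c_t}\,z_t+\sum_{j<t}\sqrt{w_j}\,\xi_{tj}u_{t-j}\Big),\qquad q_t=c_t+\sum_{j<t}w_ju_{t-j}^2. \tag{3}
$$
Here $d_t=1$ for BEKK and $d_t=q_t$ for DCC. The filter involves neither $p$ nor $C$.

Feed (3) with i.i.d. standard normal $z_t$. Then $Eu_t^2=Eq_t=1$. For fixed $\mathcal E$, let $P_k$ be the projection on the $k$-th Wiener chaos of $z$. The filter is linear for BEKK and odd for DCC. Accordingly, **$k$ ranges over $\{1\}$ for BEKK and over the odd positive integers for DCC.** Define
$$
T_k^N=\big(E[P_ku_s\,P_ku_t\mid\mathcal E]\big)_{s,t\le N},\qquad T^N=\sum_kT_k^N,
$$
$$
\Psi_k^N(g)=\frac1NE\operatorname{tr}\Big[T_k^N\Big(I+\sum_lg_lT_l^N\Big)^{-1}\Big].
$$
Let $\mathcal G$ be the set of sequences $g=(g_k)$ with $0<\inf g\le\sup g<\infty$. Write $C^{\circ k}=(C_{ij}^k)$.

### The limit law

**Theorem 1.** In both models the following hold.

(i) For $g\in\mathcal G$, the limit $\Psi(g)=\lim_N\Psi^N(g)$ exists in $\ell^1$. Also $F^{T^N}$ converges in probability to a deterministic law $\nu$ with mean one. Both limits depend only on the model, on $(a,b)$ and on the law of $v_1$.

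(ii) For each $\lambda>0$ the system
$$
g_k=\frac1n\operatorname{tr}\big(C^{\circ k}\bar G\big),\qquad \bar G=\Big(\lambda+\sum_k\Psi_k(g)\,C^{\circ k}\Big)^{-1} \tag{4}
$$
has a unique solution $g\in\mathcal G$, and
$$
\sup_{\|B\|\le1}E\Big|\frac1p\operatorname{tr}B\big[(S+\lambda)^{-1}-\bar G\big]\Big|\to0 .
$$

(iii) Suppose the normalized trace of every finite product of the matrices $C^{\circ k}$ converges. Then $F^S$ converges in probability to a deterministic law $F$. For BEKK this hypothesis just says that $F^C$ tends to some $H$. In that case $F$ is determined by the unique positive solution $(g,h)$ of
$$
\int\frac{dF(x)}{x+\lambda}=\int\frac{dH(\tau)}{\lambda+h\tau},\qquad g=y\int\frac{\tau\,dH(\tau)}{\lambda+h\tau},\qquad h=\psi(g):=\int\frac{t\,d\nu(t)}{1+gt}. \tag{5}
$$

The MP equation is the case $\nu=\delta_1$. Since $E\operatorname{tr}S=p$, part (ii) shows that $F^S$ always has deterministic subsequential limits. Let $\zeta$ denote $v_1$ times an independent standard normal variable.

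**Theorem 2.**

(a) In both models, every subsequential limit $F$ has mean one and unbounded support. So it is not the MP law of any bounded population spectrum. For BEKK and real $r>1$,
$$\int x^r\,dF(x)<\infty\iff E(b+a\zeta^2)^r<1 .$$

(b) For BEKK with $p\le n$, let $O$ be an independent uniform $p\times n$ matrix with orthonormal rows. Put $C^\dagger=C^{1/2}OT^nO^\top C^{1/2}$. Then $S$ has exactly the law of the sample covariance matrix of $n$ vectors that are i.i.d. $N(0,C^\dagger)$ given $C^\dagger$.

(c) For DCC there are two sequences of correlation matrices with identical eigenvalues for which $F^S$ has different limits.

By (b), an i.i.d. method applied to $S$ in the BEKK model is in effect estimating $C^\dagger$ instead of $C$. By (c), no equation involving only the eigenvalues of $C$ can describe DCC.

In applications $a$ is small and $b$ is close to one. In that regime the two models have the same explicit limit.

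**Theorem 3.** Let $v_t\equiv1$ and $F^C\to H$. Let $a,b$ depend on $n$, with
$$a\to0,\qquad n(1-b)\to\infty,\qquad \frac a{1-a-b}\to\eta\in[0,\infty).$$
In both models $F^S$ converges in probability to the law given by (5), with its last equation replaced by
$$
1-h=gh(1+\eta h)^2. \tag{6}
$$

Here $\eta$ is the limit of Ding and Zheng's index, and $\eta=0$ gives the MP equation.

### Optimal estimation

Put $m=\lfloor\sqrt n\rfloor$. The estimator $\hat C$ has three steps.

1. For BEKK set $\hat D_t=I$. For DCC, let $\Theta$ be a compact subset of $\{(\alpha,\beta):\alpha>0,\beta\ge0,\alpha+\beta<1\}$ containing $(a,b)$. For $\theta=(\alpha,\beta)$ put $w_l(\theta)=\alpha\beta^{l-1}$ and
$$
q_{it}(\theta)=1+\sum_{l<t}w_l(\theta)(x_{i,t-l}^2-1),\qquad \rho_{ijt}(\theta)=\frac{\sum_{l<t}w_l(\theta)x_{i,t-l}x_{j,t-l}}{\sqrt{q_{it}(\theta)q_{jt}(\theta)}}.
$$
Let $\hat\theta$ minimize $\sum_{t\le n-m}\sum_{i\ne j}(x_{it}x_{jt}-\rho_{ijt}(\theta))^2$ over $\Theta$. Set $\hat D_t=\operatorname{diag}(q_{it}(\hat\theta))$.

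2. Let $r_t$ be the component of $\hat D_t^{1/2}x_t$ orthogonal to those of $x_{t-1},\dots,x_{t-m}$ that exist. Set $\hat e_t=\sqrt p\,r_t/|r_t|$, with $0/0=0$.

3. Let $o_1,\dots,o_p$ be an orthonormal eigenbasis of $\hat S=\frac1n\sum_{t\le n-m}\hat e_t\hat e_t^\top$. Set
$$
\hat C=\sum_i\hat\tau_i\,o_io_i^\top,\qquad \hat\tau_i=\min\Big(K,\ \frac1m\sum_{t>n-m}(o_i^\top\hat e_t)^2\Big).
$$

The loss is $\mathcal L(\tilde C)=\|\tilde C-C\|_F^2/p$. Let $S^0=X^0X^{0\top}/n$ be the covariance matrix of the unobserved i.i.d. sample, and let $U$ be chosen uniformly among its ordered eigenbases. The *i.i.d. oracle risk* is
$$
\mathcal R_n(C)=E\min_{D\text{ diagonal}}\mathcal L(UDU^\top).
$$
It depends on $C$ only through its eigenvalues.

**Theorem 4.** In both models, with $a,b$ fixed, the following hold.

(i) $\max_{t\le n}E|\hat e_t-e_t|^2=o(p)$.

(ii) $E\mathcal L(\hat C)\le\mathcal R_n(C)+o(1)$, uniformly over admissible $C\ge K^{-1}I$.

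(iii) Let $\Lambda$ be diagonal, with trace $p$ and entries in $[2/K,K/2]$. Let $\mathcal C$ be the set of admissible matrices whose ordered eigenvalues are within $p^{-1/4}$ of those of $\Lambda$. Then
$$
\inf_{\tilde C}\sup_{C\in\mathcal C}E\mathcal L(\tilde C)=\mathcal R_n(\Lambda)+o(1),\qquad \sup_{C\in\mathcal C}E\mathcal L(\hat C)=\mathcal R_n(\Lambda)+o(1).
$$
The infimum is over all estimators, including those that know $\Lambda$, $a$, $b$ and the law of $v_1$.

### Conventions and standard facts

$M$ denotes constants independent of $n$. We use three standard facts.

- *Schur's product theorem* gives $0\le C^{\circ k}\le KI$. Also $\operatorname{tr}C^{\circ k}=p$.
- *Mehler's formula.* If $z,z'$ are jointly Gaussian standard sequences with $Ez_sz_t'=r1_{s=t}$, then $E\phi(z)\phi'(z')=\sum_{j\ge0} r^j\langle P_j\phi,P_j\phi'\rangle$.
- If $s\mapsto f(s^2)$ is $\ell$-Lipschitz, then
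$$
\|f(YY^\top)-f(Y'Y'^\top)\|_F\le\sqrt2\,\ell\,\|Y-Y'\|_F. \tag{7}
$$
This is the Frobenius-norm Lipschitz property of functional calculus, applied to the symmetric dilations of $Y$ and $Y'$.

## 3. The filter forgets its past

Extend $z$ and $\mathcal E$ to all integer times. Let $u^{(s)}$ be the output of the filter started at time $s$ instead of time $1$, and set it to zero before $s$.

**Lemma 5.** There are numbers $\kappa_j\to0$ such that $E(u^{(s)}_{s+j}-u^{(s')}_{s+j})^2\le\kappa_j$ for all $s'\le s$.

*Proof.* Write $u,u'$ for the two outputs. Define the state vector
$$\mathbf s_t=(\sqrt{c_{t-s+1}},\ \sqrt{w_1}u_{t-1},\ \sqrt{w_2}u_{t-2},\dots),$$
and define $\mathbf s'_t$ likewise. Then
$$q_t=|\mathbf s_t|^2\ge c,\qquad u_t=v_td_t^{-1/2}\langle\mathbf s_t,(z_t,\xi_{t1},\xi_{t2},\dots)\rangle .$$
Let $\Delta_t=|\mathbf s_t-\mathbf s_t'|^2$, so $E\Delta_s\le4$. We have $c_{t+1}=\omega+bc_t$, and $x\mapsto\sqrt{\omega+bx^2}$ is $\sqrt b$-Lipschitz. Hence
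$$\Delta_{t+1}\le b\Delta_t+a(u_t-u_t')^2 .$$

For BEKK this gives $E(u_t-u_t')^2=E\Delta_t\le4(a+b)^{t-s}$.

For DCC, $u_t$ is independent of the past and has the law of $\zeta$. Also
$$
(u_t-u_t')^2=\Big|\frac{\mathbf s_t}{|\mathbf s_t|}-\frac{\mathbf s'_t}{|\mathbf s'_t|}\Big|^2\zeta_t^2\le\frac{\Delta_t\,\zeta_t^2}{\sqrt{q_tq_t'}}, \tag{8}
$$
where $\zeta_t$ too is independent of the past and has the law of $\zeta$. Put $\ell(q,x)=\log\big(b+(ax^2+\omega/2)/q\big)$. By Cauchy–Schwarz,
$$
\Delta_{t+1}\le\Delta_t\Big(b+\frac{a\zeta_t^2}{\sqrt{q_tq'_t}}\Big)\le\Delta_t\exp\tfrac12\big(\ell(q_t,\zeta_t)+\ell(q_t',\zeta_t)\big).
$$

The key point is that $\zeta_t$ can be exchanged for $u_t$, after which the sum telescopes. The variables $\ell(q_t,\zeta_t)-\ell(q_t,u_t)$ are martingale differences. They have bounded variance, because $0\le\ell(q,x)-\ell(q,0)\le\log(1+2ax^2/\omega)$. Since $q_{t+1}=\omega+bq_t+au_t^2$,
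$$
\ell(q_t,u_t)=\log\frac{q_{t+1}-\omega/2}{q_t}\le\log\frac{q_{t+1}}{q_t}-\frac{\omega}{2q_{t+1}}.
$$
Summing over $s\le t<s+j$ gives
$$
\sum_t\ell(q_t,\zeta_t)\le O_P(\sqrt j)+\log\frac{q_{s+j}}c-\frac{\omega j^2}{2\sum_tq_{t+1}}.
$$
As $Eq_t=1$, we have $\sum_t q_{t+1}\le j^{5/4}$ with probability at least $1-j^{-1/4}$. So the right side tends to $-\infty$ in probability. The same holds for $q'$, uniformly in $s'$. Thus $\Delta_{s+j}\to0$ in probability, uniformly in $s'$. By (8),
$$E(u_{s+j}-u'_{s+j})^2\le E\min(4,\Delta_{s+j}/c)\to0. \qquad\square$$

Consequently $u_t^{(s)}$ has an $L^2$ limit $\bar u_t$ as $s\to-\infty$. The sequence $\bar u$ is stationary and ergodic, being a shift-equivariant function of an i.i.d. sequence. It solves (3) with infinite sums and with $c$ in place of $c_t$. We write $\bar q_t$ for the corresponding $q_t$.

Applying the stationary filter to each row gives a stationary version of (1). It differs from $X$ by $o(np)$ in expected squared Frobenius norm. By (7), Theorems 1, 2(a) and 2(c) also hold for this version.

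## 4. Proof of Theorem 1

Put $\bar\kappa_N=N^{-1}\sum_{0\le j<N}\kappa_j$, which tends to zero. Let $u'$ be the output of the filter restarted every $N$ steps. Its blocks, together with their environments, are i.i.d.

### Part (i)

For fixed $\mathcal E$, let $V$ map the $t$-th basis vector of $\mathbb R^n$ to $u_t\in\bigoplus_k\operatorname{ran}P_k$. Define $V'$ from $u'$ in the same way. Then $T_k^n=V^*P_kV$.

Suppose $N$ divides $n$. Then $V'^*P_kV'$ is block diagonal, with i.i.d. blocks distributed as $T_k^N$, jointly in $k$. Also $E\|V-V'\|_F^2\le n\bar\kappa_N$ and $E\|V\|_F^2=E\|V'\|_F^2=n$. So, in trace norm,
$$
E\|VV^*-V'V'^*\|_1\le2n\sqrt{\bar\kappa_N},\qquad E\|V^*V-V'^*V'\|_1\le2n\sqrt{\bar\kappa_N}. \tag{9}
$$
With $\Gamma=\sum_k g_kP_k$ we have
$$
\Psi_k^n(g)=\frac1{ng_k}E\operatorname{tr}P_k\big[I-(I+\Gamma^{1/2}VV^*\Gamma^{1/2})^{-1}\big].
$$
The same expression with $V'$ equals $\Psi_k^N(g)$. The resolvent identity and (9) give
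$$
\|\Psi^n(g)-\Psi^N(g)\|_{\ell^1}\le2\,\frac{\sup g}{\inf g}\sqrt{\bar\kappa_N}. \tag{10}
$$
Comparing $N$ and $N'$ through $n=NN'$ shows that $\Psi^N(g)$ is Cauchy. The bound (10) then also holds with $\Psi$ in place of $\Psi^n$.

In the same way, (9) and Lidskii's inequality show that $EF^{T^N}$ is Cauchy in the Wasserstein distance $W_1$. Its limit $\nu$ has mean one. For general $n$, the incomplete last block has negligible effect. The law of large numbers for the blocks, followed by $N\to\infty$, gives $F^{T^n}\to\nu$ in probability.

Note that each $\Psi_k$ is decreasing in $g$, and that $\sum_k\Psi_k(s,s,\dots)=\psi(s)$. Hence
$$
\psi(\sup g)\le\sum_k\Psi_k(g)\le\psi(\inf g)\le1. \tag{11}
$$

### Part (ii)

**Step 1: contraction.** Put
$$C_g=\sum_k\Psi_k(g)C^{\circ k},\qquad \Phi_k(g)=\frac1n\operatorname{tr}C^{\circ k}(\lambda+C_g)^{-1}.$$
Define $C_g^N$ and $\Phi^N$ likewise from $\Psi^N$. Since $0\le C_g\le KI$,
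$$
\frac{p/n}{\lambda+K}\le\Phi_k(g)\le\frac{p/n}\lambda , \tag{12}
$$
and the same bounds hold for $\Phi^N$.

Suppose $g\le\rho g'$ with $\rho\ge1$. Then $\Psi(g)\ge\Psi(g')/\rho$. Put $\beta=K/(K+\lambda)$. For $0\le x\le K$, the weighted AM–GM inequality gives $\lambda+x/\rho\ge\rho^{-\beta}(\lambda+x)$. Therefore $\lambda+C_g\ge\rho^{-\beta}(\lambda+C_{g'})$, and so $\Phi(g)\le\rho^\beta\Phi(g')$.

Thus $\Phi$ is a $\beta$-contraction of $\mathcal G$ for the complete metric $\operatorname{dist}(g,g')=\sup_k|\log(g_k/g_k')|$. So (4) has a unique solution.

**Step 2: quadratic forms.** Fix $N$ and let $X_1=(x_1,\dots,x_N)$. We claim that
$$
\sup_{\|B\|\le1}E\Big\|\frac1pX_1^\top BX_1-\sum_k\frac{\operatorname{tr}(BC^{\circ k})}p\,T_k^N\Big\|\to0. \tag{13}
$$
By Mehler's formula for DCC, or linearity for BEKK, the second term is the mean of the first given $\mathcal E$.

Fix $\mathcal E$. Write $X^0=C^{1/2}Z$ with $Z$ standard Gaussian. If the filter is Lipschitz on $\mathbb R^N$, as it is for BEKK, the squared gradient of $x_s^\top Bx_t/p$ in $Z$ is at most $M(|x_s|^2+|x_t|^2)/p^2$. The Gaussian Poincaré inequality then gives conditional variance $O(1/p)$.

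For DCC, approximate the filter by a Lipschitz map in $L^2$ of standard Gaussian measure. Every row input is standard Gaussian. So the resulting conditional $L^1$ error in $x_s^\top Bx_t/p$ is arbitrarily small, uniformly in $p$ and $B$.

Thus (13) holds conditionally on $\mathcal E$. The conditional expectation is bounded by a constant times $\operatorname{tr}T^N$, so dominated convergence proves (13).

**Step 3: leaving out a block.** Let $X_1,\dots,X_{\lfloor n/N\rfloor}$ be the i.i.d. blocks produced by restarting. Put $S'=\frac1n\sum_jX_jX_j^\top$ and $G=(S'+\lambda)^{-1}$. By Lemma 5 and (7),
$$
E\Big|\frac1p\operatorname{tr}B[(S+\lambda)^{-1}-G]\Big|\le M\sqrt{\bar\kappa_N}+o(1). \tag{14}
$$
Here and below, $M$ does not depend on $N$, and errors are uniform over $B$ of bounded norm.

Let $G_1$ be the resolvent with the first block deleted. The matrix $G-G_1$ has rank at most $N$ and norm at most $1/\lambda$. By the Efron–Stein inequality, both $\frac1p\operatorname{tr}BG$ and $\frac1p\operatorname{tr}BG_1$ are within $o(1)$ of $\frac1pE\operatorname{tr}BG$ in $L^2$.

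Woodbury's identity gives
$$
\frac1pE\operatorname{tr}(BGS')=\frac{\lfloor n/N\rfloor}n\,E\operatorname{tr}\Big[\frac{X_1^\top BG_1X_1}p\Big(I+\frac{X_1^\top G_1X_1}n\Big)^{-1}\Big].
$$
The matrix $G_1$ is independent of the first block and its environment. So, by (13), the two quadratic forms are within $o(1)$ in $L^1$ of
$$\sum_k\frac{E\operatorname{tr}(BGC^{\circ k})}p\,T_k^N\qquad\text{and}\qquad\sum_k\hat g_kT_k^N,\qquad\text{where }\hat g_k=\frac1nE\operatorname{tr}(GC^{\circ k}).$$
The inverses have norm at most one, and the first of these two matrices has norm at most $M\operatorname{tr}T^N$, which is integrable. We may therefore substitute both approximations:
$$\tfrac1pE\operatorname{tr}(BGS')=\tfrac1pE\operatorname{tr}(BGC^N_{\hat g})+o(1).$$
Now use $GS'=I-\lambda G$, and replace $B$ by $(\lambda+C_{\hat g}^N)^{-1}B$. This yields
$$
\tfrac1pE\operatorname{tr}BG=\tfrac1p\operatorname{tr}B(\lambda+C^N_{\hat g})^{-1}+o(1). \tag{15}
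$$

Taking $B=C^{\circ k}$ gives $\sup_k|\hat g_k-\Phi_k^N(\hat g)|\to0$. By (12) and (10), $\operatorname{dist}(\hat g,\Phi(\hat g))\le M\sqrt{\bar\kappa_N}+o(1)$. Step 1 gives a bound of the same form for $\operatorname{dist}(\hat g,g)$, and hence for $\|C^N_{\hat g}-C_g\|$. Combine this with (14), (15) and the concentration of $\frac1p\operatorname{tr}BG$. Letting $n\to\infty$ and then $N\to\infty$ proves (ii).

### Part (iii)

Consider sequences $g$ with entries in a fixed compact subset of $(0,\infty)$. Their coordinatewise convergence implies $\ell^1$ convergence of $\Psi^N(g)$, by dominated convergence, and hence of $\Psi(g)$, by (10).

Approximate the resolvent by polynomials. The hypothesis then shows that each iterate $\Phi^j(1,1,\dots)$ converges coordinatewise as $n\to\infty$. The contraction is uniform in $n$, so the fixed point converges coordinatewise, and $\frac1p\operatorname{tr}\bar G$ converges. Together with tightness, this proves convergence of $F^S$.

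For BEKK, $\Psi_1=\psi$, and (4) becomes (5) in the limit. Uniqueness follows as in Step 1. $\square$

## 5. Proof of Theorem 2

**(a)** By (4), (11) and (12),
$$\int\frac{\lambda x}{x+\lambda}\,dF(x)\ge\frac\lambda{\lambda+K}\,\psi(y/\lambda).$$
Letting $\lambda\to\infty$ gives $\int x\,dF\ge1$. Fatou's lemma gives the reverse inequality. It follows that $E\int(x-s)_+\,dF^S\to\int(x-s)_+\,dF$ for each $s>0$, along the subsequence.

The eigenvalues of $X^\top X/n$ majorize its diagonal, and $E[|x_t|^2\mid\mathcal E]=pT^n_{tt}$. Put $\bar\tau=E[\bar u_0^2\mid\mathcal E]$. Jensen's inequality and Lemma 5 give
$$
\int(x-s)_+\,dF(x)\ge y^{-1}E(y\bar\tau-s)_+. \tag{16}
$$
The variable $\bar\tau$ is a quadratic polynomial in $\xi_{01}$. Its coefficients are independent of $\xi_{01}$, and the leading one is positive. So $\bar\tau$ is unbounded, and so is the support of $F$.

Now take BEKK, and put $\rho=E(b+a\zeta^2)^r$. Suppose $\int x^r\,dF<\infty$. Integrating (16) against $s^{r-2}ds$ gives $E\bar\tau^r<\infty$. Given $\mathcal E$, $\bar u_0$ is Gaussian, so $E|\bar u_0|^{2r}<\infty$. We can write $\bar u_0=\zeta\sqrt{\bar q_0}$ with independent factors, so $E\bar q_0^r<\infty$. Finally, $\bar q_1=\omega+(b+a\zeta^2)\bar q_0$ gives $E\bar q_0^r>\rho E\bar q_0^r$. Hence $\rho<1$.

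Conversely, suppose $\rho<1$. Write the linear filter as $u=Lz$, so that $X=X^0L^\top$ and $T^n=LL^\top$. Column $s$ of $L$ is the response to a unit impulse. Thus $L_{ss}=v_s\sqrt{c_s}$, and for $j\ge1$,
$$L_{s+j,s}=\zeta_j\sqrt{h_j},\qquad h_1=aL_{ss}^2,\qquad h_{j+1}=(b+a\zeta_j^2)h_j,$$
where the $\zeta_j$ are independent copies of $\zeta$. Hence $E|L_{s+j,s}|^{2r}\le M\rho^j$.

Split $L$ into its diagonals and apply the triangle inequality for the norm $(E\operatorname{tr}(LL^\top)^r)^{1/(2r)}$. This gives $E\operatorname{tr}(T^n)^r\le Mn$. By independence,
$$E\operatorname{tr}S^r\le E\|S^0\|^r\;E\operatorname{tr}(T^n)^r\le Mn.$$
Fatou's lemma gives $\int x^r\,dF<\infty$.

**(b)** We have $S=C^{1/2}ZL^\top LZ^\top C^{1/2}/n$. Write $Z=\sqrt n\,W^{1/2}O$, where $W=ZZ^\top/n$ is independent of the uniform matrix $O$. The matrices $L^\top L$ and $T^n$ have the same eigenvalues. So, with $T_O=OT^nO^\top$,
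$$S\overset d=C^{1/2}W^{1/2}T_OW^{1/2}C^{1/2}.$$
The matrices $W^{1/2}T_OW^{1/2}$ and $T_O^{1/2}WT_O^{1/2}$ have the same eigenvalues, and both have orthogonally invariant laws. So they have the same law. Given $T_O$, the matrix $C^{1/2}T_O^{1/2}WT_O^{1/2}C^{1/2}$ is a Gaussian sample covariance matrix with population covariance $C^\dagger$.

**(c)** Put $\pi_k=E(P_k\bar u_0)^2$, so $\sum_k\pi_k=1$. We first show $\pi_1<1$. Otherwise $\bar u_0$ and $\bar u_{-1}$ are linear in $z$ given $\mathcal E$. The coefficient of $z_0$ in $\bar u_0$ is $v_0\sqrt{c/\bar q_0}$, so $\bar q_0$ is constant given $\mathcal E$. But $\bar q_0\ge a\bar u_{-1}^2$, and $\bar u_{-1}$ is conditionally a nondegenerate Gaussian. This is a contradiction.

Fix $r\in(0,1)$, take $p$ even, and let
$$C=\begin{pmatrix}I&rO\\ rO^\top&I\end{pmatrix}$$
with $O$ orthogonal. The eigenvalues are $1\pm r$ for every $O$. For the first sequence take $O=I$. For the second take the discrete cosine matrix, whose entries are at most $2/\sqrt p$ in absolute value; then $\sup_{k\ge3}\|C^{\circ k}-I\|\to0$. Theorem 1(iii) applies to both sequences. Call the limits $F_1$ and $F_2$.

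Uniformly in $n$,
$$
\frac1p\operatorname{tr}\bar G=\frac1\lambda-\frac{\sum_k\Psi_k(g)}{\lambda^2}+\frac{\operatorname{tr}C_g^2}{p\lambda^3}+O(\lambda^{-4}).
$$
Let $n\to\infty$ and then $\lambda\to\infty$. By (11) and (12), for both sequences $\sum_k\Psi_k(g)$ lies between $\psi(y/\lambda)$ and $\psi(y/(\lambda+K))$. This interval has length at most
$$\frac K\lambda\int t\,\frac{yt}{\lambda+yt}\,d\nu(t)=o(1/\lambda).$$
By Lemma 5, $\Psi_k(g)\le\pi_k$. Since $\sum_k\Psi_k(g)\to1$, it follows that $\Psi(g)\to\pi$ in $\ell^1$. Therefore
$$
\lambda^3\int\frac{d(F_1-F_2)(x)}{x+\lambda}\to\Big(\sum_k\pi_kr^k\Big)^2-(\pi_1r)^2>0. \qquad\square
$$

## 6. Proof of Theorem 3

Put $\mu_n=\sum_jw_j=a/(1-b)$. Then $\mu_n\to\mu=\eta/(1+\eta)<1$.

**Reduction to BEKK.** Let $u$ and $u'$ be the DCC and BEKK outputs for the same input and environment. Put $\delta=\max_{t\le n}\|u_t-u_t'\|_{L^2}$. The $u_t$ are i.i.d. standard normal, so
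$$E(1-\sqrt{q_t})^2\le E(1-q_t)^2\le2\sum_j w_j^2\le2a.$$
With state vectors as in Lemma 5,
$$
\|u_t-u'_t\|_{L^2}=\Big\|\frac{\mathbf s_t}{|\mathbf s_t|}-\mathbf s'_t\Big\|_{L^2}\le\|1-\sqrt{q_t}\|_{L^2}+\|\mathbf s_t-\mathbf s'_t\|_{L^2}\le\sqrt{2a}+\sqrt{\mu_n}\,\delta .
$$
Hence $\delta\le\sqrt{2a}/(1-\sqrt{\mu_n})\to0$. By (7), it suffices to treat BEKK.

We use two published results.

- *Separable model* ([22]; see also [6]). Let $Z$ be a standard Gaussian $p\times n$ matrix. Let $C,T\ge0$ be deterministic, with $F^C\to H\neq\delta_0$ and $F^T\to\nu\ne\delta_0$. Then the spectral distribution of $C^{1/2}ZTZ^\top C^{1/2}/n$ converges to the law defined by (5).
- *Information plus noise* [9]. Let $A'$ be $n\times n$ with i.i.d. $N(0,\mu/n)$ entries. Then $(I-A')^\top(I-A')$ has a limiting spectral law $\varrho$. For $s>0$, the transform $m_s=\int(x+s)^{-1}d\varrho(x)$ satisfies
$$
\frac1{m_s}=\frac1{1+\mu m_s}+s(1+\mu m_s). \tag{17}
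$$

**The limit of $F^{T^n}$.** Let $A$ be strictly lower triangular with $A_{t,t-j}=\sqrt{w_j}\,\xi_{tj}$. Then
$$(T^n)^{-1}=(I-A)^\top\operatorname{diag}(c_t^{-1})(I-A).$$
We compare $A$ with $A'$ by the usual band-matrix computation (compare [21]). Words of odd length in $A,A^\top$ have mean zero. For a word of length $2l$, Wick's formula expresses the expected normalized trace as a sum over pairings. Each pairing gives a connected directed multigraph with $l$ edges. Its contribution is $1/n$ times the sum, over vertex labels in $\{1,\dots,n\}$, of the product of the edge weights $w_{t-s}$, with $w_j=0$ for $j\le0$.

If the graph is not a tree, summing along a spanning tree bounds the contribution by $\max_jw_j=a\to0$. If it is a tree, the contribution is $\mu_n^l$ up to a boundary error. That error is at most $Mn^{-1}\sum_j jw_j\le M/(n(1-b))\to0$.

For $A'$, the same trees contribute $\mu^l$ and the other graphs contribute $O(1/n)$. For both matrices, the variance of a normalized trace is $n^{-2}$ times a sum over connected graphs, and so is $O(1/n)$. The law $\varrho$ is compactly supported, so the spectral distribution of $(I-A)^\top(I-A)$ tends to $\varrho$ in probability.

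Next, $\sum_t(c_t-1+\mu_n)\le1/(1-b)=o(n)$, and the terms are nonnegative. So $c_t=1-\mu+o(1)$ outside a set of $o(n)$ indices. By the rank inequality, $F^{T^n}$ converges in probability to the law $\nu$ of $(1-\mu)/x$, where $x\sim\varrho$. This is well defined, because (17) gives $m_s\le1/(1-\mu)$, so $\varrho$ has no atom at zero.

For this $\nu$ we have $h=\psi(g)=(1-\mu)m_s$ at $s=(1-\mu)g$. Thus (17) reads
$$\frac1h=\frac{1+\eta}{1+\eta h}+g(1+\eta h),$$
which rearranges to (6). To finish, apply the separable-model theorem conditionally on $\mathcal E$, along subsequences on which $F^{T^n}$ converges almost surely. $\square$

## 7. Proof of Theorem 4(i)

**Lemma 6.** For DCC, $\hat\theta\to(a,b)$ in probability.

*Proof.* The estimator minimizes the average over $i\ne j$ of
$$J_{ij}(\theta)=\frac1{n-m}\sum_{t\le n-m}\big(\rho_{ijt}(\theta)^2-2\rho_{ijt}(\theta)x_{it}x_{jt}\big).$$
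Since $|\rho_{ijt}|\le1$, we have $E\sup_\theta|J_{ij}|\le3$.

Let $\bar u,\bar u'$ be the stationary outputs for independent inputs $z,z'$ in the same environment. Define $\bar\rho_t(\theta)$ from them using infinite sums. The conditional mean of $\bar u_t\bar u_t'$ given the past is $\bar\rho_t(a,b)$. By the ergodic theorem in the space of continuous functions on $\Theta$, the criterion for this pair converges, in expected sup norm, to
$$J(\theta)=E\big(\bar\rho_1(\theta)-\bar\rho_1(a,b)\big)^2-E\bar\rho_1(a,b)^2.$$

Rows $i$ and $j$ can be realized as the outputs for the inputs $z$ and $rz+\sqrt{1-r^2}\,z'$, where $r=C_{ij}$. By Lemma 5 and Mehler's formula, $(x_{it},x_{jt})-(\bar u_t,\bar u'_t)\to0$ in $L^2$ as $t\to\infty$ and $r\to0$.

We have $\sum_l\sup_\Theta w_l(\theta)<\infty$, and the $q_{it}(\theta)$ are uniformly bounded below. So $\sup_\theta|\rho_{ijt}-\bar\rho_t|\to0$ in probability in the same limit. Using $|\rho_{ijt}|\le1$, we get $E\sup_\theta|J_{ij}-J|\to0$ as $n\to\infty$ and $C_{ij}\to0$. Since $p^{-2}\sum_{i,j} C_{ij}^2\le K/p$, the averaged criterion converges uniformly to the continuous function $J$, in probability.

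It remains to show that $(a,b)$ is the only minimizer of $J$. Suppose $\bar\rho_1(\theta)=\bar\rho_1(a,b)$ almost surely, with $\theta=(\alpha,\beta)$. Given the past, $(s,s')=(\bar u_0,\bar u_0')$ has a positive density on $\mathbb R^2$, because $|\bar\rho_0(a,b)|<1$. By continuity, the equality holds for all $(s,s')$. As $s'\to\infty$,
$$
\bar\rho_1(\theta)\to\frac s{\sqrt{s^2+R(\theta)}},\qquad R(\theta)=\frac1\alpha-\frac1{1-\beta}+\sum_{l\ge1}\beta^l\bar u_{-l}^2 .
$$
So $R(\theta)=R(a,b)$ almost surely. The variables $\bar u_{-l}^2$ are independent and nondegenerate. Hence $\beta=b$, and then $\alpha=a$. $\square$

For DCC we have
$$
|(\hat D_t^{1/2}-D_t^{1/2})x_t|^2\le\sum_i\sum_{l<t}|w_l(\hat\theta)-w_l|\,(1+x_{i,t-l}^2)\,x_{it}^2 .
$$
Each row is i.i.d. in time, so $E(1+x_{i,t-l}^2)x_{it}^2=2$. The expectation of the right side on the event $|\hat\theta-(a,b)|\le\delta$ is therefore at most
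$$2p\sum_l\sup_{\theta\in\Theta,\ |\theta-(a,b)|\le\delta}|w_l(\theta)-w_l| .$$
The sum tends to zero with $\delta$. By Lemma 6, $(\hat D_t^{1/2}-D_t^{1/2})x_t=o_P(\sqrt p)$, uniformly in $t$. For BEKK this vector is zero.

Let $\Pi_t$ be the projection on the span of $x_{t-1},\dots,x_{t-m}$. By (2) and tightness of $1/v_t$,
$$
\frac{r_t}{v_t}=\sqrt{c_t}\,(e_t-\Pi_te_t)+(I-\Pi_t)\sum_{m<j<t}\sqrt{w_j}\,\xi_{tj}x_{t-j}+o_P(\sqrt p).
$$
The projection $\Pi_t$ is independent of $e_t$, so $E|\Pi_te_t|^2\le Km=o(p)$. The sum has mean squared norm at most $p\sum_{j>m}w_j=o(p)$. Also $c_t\ge c$, and $|e_t|^2/p\to1$ in $L^2$.

Therefore $|\hat e_t-e_t|^2/p\to0$ in probability, uniformly in $t$. This quantity is at most $2+2|e_t|^2/p$, which is uniformly integrable. This proves (i). $\square$

## 8. Proof of Theorem 4(ii) and (iii)

### The oracle is nearly a Lipschitz function of $S^0$

Individual eigenvectors are unstable under the perturbation in (i), while Lipschitz functions of $S^0$ are stable by (7). So we show that such functions nearly attain the oracle risk.

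Let $\Sigma$ be uniform on the orthogonal orbit of a matrix with eigenvalues in $[1/K,K]$. Given $\Sigma$, let $e_1,\dots,e_n$ be i.i.d. $N(0,\Sigma)$. Write
$$S^0=U\operatorname{diag}(\sigma_i^2)U^\top,\qquad \sigma=\max_i\sigma_i,\qquad A=U^\top\Sigma U,$$
with $\sigma_i\ge0$. Given the data and $U$, the matrix $A$ has density proportional to $e^{-\mathcal V}$ on the orbit, where
$$\mathcal V=\frac n2\sum_i\sigma_i^2(A^{-1})_{ii}.$$
Write $\langle\cdot\rangle$ for this posterior expectation. The posterior is invariant under conjugation by diagonal sign matrices. So
$$
\text{the entries }A_{ij},\ i<j,\text{ are centred and uncorrelated under }\langle\cdot\rangle. \tag{18}
$$

For $\epsilon\in(0,1)$, let $\mathcal F_\epsilon$ be the set of functions $f:[0,\infty)\to[0,K]$ for which $s\mapsto f(s^2)$ is $K/\epsilon$-Lipschitz. Put $\chi(x)=1/(|x|+\epsilon)$ and, for $s\ge0$,
$$
f_A(s^2)=\frac{\sum_j\chi(s-\sigma_j)A_{jj}}{\sum_j\chi(s-\sigma_j)}. \tag{19}
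$$
Since $|\chi'|\le\chi/\epsilon$, we have $f_A\in\mathcal F_\epsilon$.

**Lemma 7.** For every data set and every $p\ge1/\epsilon$,
$$\Big\langle\frac1p\sum_i\big(A_{ii}-f_A(\sigma_i^2)\big)^2\Big\rangle\le\frac{M(1+\sigma)^2}{\log(1/\epsilon)},$$
where $M$ depends only on $K$ and an upper bound for $n/p$.

*Proof.* Let $\partial$ generate rotations in the $(i,j)$ plane. Then
$$\partial A_{ii}=-\partial A_{jj}=2A_{ij},\qquad\partial A_{ij}=A_{jj}-A_{ii},\qquad\partial\mathcal V=n(\sigma_i^2-\sigma_j^2)(A^{-1})_{ij}.$$
Apply the integration by parts formula $\langle\partial\phi\rangle=\langle\phi\,\partial\mathcal V\rangle$ to $\phi=A_{ij}(A_{jj}-A_{ii})$. This gives
$$
\langle(A_{ii}-A_{jj})^2\rangle\le4\langle A_{ij}^2\rangle+2nK\sigma|\sigma_i-\sigma_j|\,\langle|A_{ij}(A^{-1})_{ij}|\rangle .
$$
The rows of $A$ and $A^{-1}$ have length at most $K$. Hence
$$
\sum_j\chi(\sigma_i-\sigma_j)\langle(A_{ii}-A_{jj})^2\rangle\le\frac{4K^2}\epsilon+2nK^3\sigma\le Mp(1+\sigma).
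$$
Put $W_i=\frac1p\sum_j\chi(\sigma_i-\sigma_j)$. By Jensen's inequality,
$$\langle(A_{ii}-f_A(\sigma_i^2))^2\rangle\le M(1+\sigma)/W_i.$$

It remains to bound the average of $1/W_i$. Let $N_i(r)$ be the fraction of indices $j$ with $|\sigma_j-\sigma_i|\le r$. Cutting $[0,\sigma]$ into intervals of length at most $r$ shows that $\frac1p\sum_i1/N_i(r)\le(1+\sigma)/r$ for $r\le1$. Also
$$W_i=\int_0^\infty\frac{N_i(r)}{(r+\epsilon)^2}\,dr\ge\frac14\int_\epsilon^1\frac{N_i(r)}{r^2}\,dr .$$
By Cauchy–Schwarz, $\log^2(1/\epsilon)\le4W_i\int_\epsilon^1dr/N_i(r)$. Averaging over $i$ gives
$$\frac1p\sum_i\frac1{W_i}\le\frac{4(1+\sigma)}{\log(1/\epsilon)}. \qquad\square$$

When the true matrix is $\Sigma$,
$$\mathcal L(f(S^0))=\frac1p\sum_{i\ne j}A_{ij}^2+\frac1p\sum_i(A_{ii}-f(\sigma_i^2))^2,$$
and the first term is the oracle loss. The joint law of $A$ and $(\sigma_i)$ is the same for every $\Sigma$ in the orbit. Also $E\sigma^2\le M$. So, for $K^{-1}I\le C\le KI$ and $p\ge1/\epsilon$,
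$$
\mathcal R_n(C)\le E\inf_{f\in\mathcal F_\epsilon}\mathcal L(f(S^0))\le\mathcal R_n(C)+\frac M{\log(1/\epsilon)}. \tag{20}
$$

This also gives continuity of the oracle risk. Let $\gamma\in(0,1/2)$ and $n\le n'\le(1+\gamma)n$. Suppose the ordered eigenvalues of $C$ and $\Lambda$ lie in $[1/K,K]$ and differ by at most $\gamma$. Take both matrices diagonal and ordered, and build the two samples from the same Gaussian variables. After padding with zeros, the normalized data matrices differ by at most $M\gamma p$ in expected squared Frobenius norm. By (7) and (20) with $\epsilon=\gamma^{1/4}$, for large $p$,
$$
|\mathcal R_{n'}(C)-\mathcal R_n(\Lambda)|\le M/\log(1/\gamma). \tag{21}
$$

### The upper bound

Put $\tau_i=o_i^\top Co_i\in[0,K]$. The vectors $e_t$ with $t>n-m$ are independent of $(o_i)$. So, by (i),
$$
\sum_iE|\hat\tau_i-\tau_i|\le pK\sqrt{2/m}+\max_tE\big(|\hat e_t-e_t|\,|\hat e_t+e_t|\big)=o(p).
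$$
The values $\tau_i$ minimize the loss among matrices diagonal in the basis $(o_i)$, and these matrices include every $f(\hat S)$. Hence
$$E\mathcal L(\hat C)\le E\inf_{f\in\mathcal F_\epsilon}\mathcal L(f(\hat S))+o(1).$$
By (i), (7) and $m=o(n)$,
$$E\sup_{f\in\mathcal F_\epsilon}\|f(\hat S)-f(S^0)\|_F^2=o(p).$$
Now apply (20) and let $\epsilon\to0$. This proves (ii) along every sequence of matrices $C$, and therefore uniformly. With (21), it also gives the upper bounds in (iii).

### The lower bound

The filter (3) does not involve $C$. So every estimator based on $X$ is a randomized estimator based on $e_1,\dots,e_n$. It suffices to bound a Bayes risk in this i.i.d. experiment. Let $\Sigma$ be uniform on the orbit of $\Lambda$.

**BEKK.** Take the prior $C=\Sigma$. By (18), the posterior mean is diagonal in the basis $U$. So its risk is at least $\mathcal R_n(\Lambda)$.

**DCC.** Take the prior
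$$C=(\operatorname{diag}\Sigma)^{-1/2}\,\Sigma\,(\operatorname{diag}\Sigma)^{-1/2}.$$
Its eigenvalues always lie in $[K^{-2},K^2]$. Concentration on the sphere gives $\max_i|\Sigma_{ii}-1|=O_P(\sqrt{\log p/p})$ and $\sum_iE(\Sigma_{ii}-1)^2\le M$. Hence $C\in\mathcal C$ with probability tending to one, and $E\|C-\Sigma\|_F^2\le M$.

Projecting an estimator on $\{0\le\tilde C\le KI\}$ does not increase its loss on $\mathcal C$, and makes the loss bounded. So the minimax risk is at least the Bayes risk for this prior, minus $o(1)$.

This prior is not rotation invariant. We compare it with the invariant one through the prediction of one further observation.

*Step 1: entropy bounds.* Let $\mathbb P$ and $\mathbb P'$ be the laws under which, given $\Sigma$, the $e_t$ are i.i.d. $N(0,\Sigma)$ and $N(0,C)$ respectively. Both covariances are uniformly well conditioned. So on $(e_1,\dots,e_{2n})$,
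$$\mathrm{KL}(\mathbb P'\|\mathbb P)\le Mn\,E\|C-\Sigma\|_F^2\le Mn.$$
Fix $\gamma\in(0,1/2)$. By the chain rule there is $n'\in[n,(1+\gamma)n]$ such that the conditional relative entropy of $e=e_{n'+1}$ given $\mathcal D=(e_1,\dots,e_{n'})$ is at most $M/\gamma$.

Define $\mathbb P''$ by drawing $\mathcal D$ from $\mathbb P'$ and then $(\Sigma,e)$ from $\mathbb P(\cdot\mid\mathcal D)$. Then
$$
\mathrm{KL}(\mathbb P''\|\mathbb P)\le Mn\ \text{ on }(\Sigma,\mathcal D),\qquad \mathrm{KL}(\mathbb P'\|\mathbb P'')\le M/\gamma\ \text{ on }(\mathcal D,e). \tag{22}
$$
We use these through the standard inequality, valid for any event $\mathcal A$,
$$
\mathbb Q_1(\mathcal A)\le\frac{\mathrm{KL}(\mathbb Q_1\|\mathbb Q_2)+\log2}{\log(1/\mathbb Q_2(\mathcal A))}. \tag{23}
$$
From now on, $S^0$, $U$, $A$ and $f_A$ refer to $\Sigma$ and the sample $\mathcal D$.

*Step 2: a deterministic shrinkage function.* Fix $\epsilon$ and $s$. After division by $p$, the numerator and denominator of (19) are
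$$\tfrac1p\operatorname{tr}\big[\Sigma\,\chi(s-\sqrt{S^0})\big]\qquad\text{and}\qquad\tfrac1p\operatorname{tr}\chi(s-\sqrt{S^0}).$$
Under $\mathbb P$, given $\Sigma$, both are $O(1/n)$-Lipschitz functions of the underlying standard Gaussian variables, by (7). Their means do not depend on $\Sigma$. By Gaussian concentration, a fixed deviation from the mean has $\mathbb P$-probability at most $2e^{-c'n^2}$ for some $c'>0$. By (22) and (23), it has $\mathbb P''$-probability $o(1)$.

Let $\bar f(s^2)$ be the ratio of the two means. Then $\bar f\in\mathcal F_\epsilon$, for the same reason as $f_A$. The mean of the denominator is bounded below for bounded $s$. By equicontinuity, $f_A-\bar f\to0$ locally uniformly in $\mathbb P''$-probability.

Under $\mathbb P''$ the posterior of $A$ is still $\langle\cdot\rangle$, and $E''\sigma^2\le M$. So Lemma 7 gives
$$
E''\,\frac1p\sum_i\big(A_{ii}-\bar f(\sigma_i^2)\big)^2\le\frac M{\log(1/\epsilon)}+o(1). \tag{24}
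$$

*Step 3: $\bar f(S^0)$ is nearly Bayes under $\mathbb P'$.* Put
$$
B=E'[C\mid\mathcal D]-\bar f(S^0),\qquad Y=\frac1p\big(e^\top Be-\operatorname{tr}B\bar f(S^0)\big).
$$
Then $\|B\|\le M$ and $E'Y^2\le M$, uniformly in $\epsilon$. Conditioning on $\mathcal D$ gives
$$E'Y=\tfrac1pE'\|B\|_F^2 .$$
With $\tilde B=U^\top BU$,
$$
pY=\big(e^\top Be-\operatorname{tr}B\Sigma\big)+\sum_{i\ne j}\tilde B_{ij}A_{ij}+\sum_i\tilde B_{ii}\big(A_{ii}-\bar f(\sigma_i^2)\big).
$$
Under $\mathbb P''$, the first term is a centred Gaussian quadratic form with second moment $O(p)$. The second term has second moment $O(p)$ by (18). The third is controlled by (24). Therefore
$$\limsup_n E''|Y|\le M/\sqrt{\log(1/\epsilon)}.$$
The variable $Y$ is a function of $(\mathcal D,e)$. By (22) and (23), $Y\to0$ in $\mathbb P'$-probability as $n\to\infty$ and then $\epsilon\to0$. Since $E'Y^2\le M$, also $\frac1pE'\|B\|_F^2=E'Y\to0$ in this limit.

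*Step 4: conclusion.* The Bayes risk from $n$ observations is at least the Bayes risk from $n'$ observations. The latter equals
$$
E'\mathcal L(\bar f(S^0))-\tfrac1pE'\|B\|_F^2\ \ge\ E\,\mathcal R_{n'}(C)-\tfrac1pE'\|B\|_F^2 .
$$
By Step 3 and (21), the Bayes risk is at least $\mathcal R_n(\Lambda)-M/\log(1/\gamma)-o(1)$. Letting $\gamma\to0$ completes the proof of Theorem 4. $\square$
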